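\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title{Constituent knots determine handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 57K12, 57K32; Secondary 57M15.}
\keywords{handlebody-knots, constituent knots, complete invariants, sweepouts}

\begin{abstract}
A constituent knot of a handlebody-knot is a cycle in one of its spines. We prove that two handlebody-knots, of any genus, are equivalent if and only if they have the same constituent knots. We construct in each handlebody-knot a sequence of test knots, whose complements are non-positively curved and contain long product regions, and examine how the boundary of a second handlebody-knot can sweep across such a region. As an application, classical knots detect the chirality of a handlebody-knot, and they distinguish inequivalent handlebody-knots with homeomorphic exteriors.
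\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A natural way to study a knotted graph is to look at the knots it contains. This usually loses information: the theta-curve of Kinoshita \cite{Kin} is knotted, although its three cycles are trivial knots. Passing to the exterior loses information as well. A knot is determined by its exterior, by Gordon-Luecke \cite{GorLue}, but a graph is not.

A \emph{genus $g$ handlebody-knot} is a handlebody $V\subset S^3$ of genus $g\geq 1$, and handlebody-knots are \emph{equivalent} when an ambient isotopy carries one to the other. A \emph{spine} of $V$ is a graph having $V$ as a regular neighborhood. There are two basic difficulties in classifying handlebody-knots of genus $g\geq 2$. They have infinitely many spines, none of them preferred in general. Moreover, Motto \cite{Mot} and Lee-Lee \cite{LeeLee} construct infinite families with homeomorphic exteriors.

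One response is to decompose. Ishii-Kishimoto-Ozawa \cite{IshKisOza} distinguish handlebody-knots in the table \cite{IshKisMorSuz} using spheres that meet them in two disks. In Ozawa-Wang \cite{OzaWan}, the starting point of this paper, a sphere meeting a genus two handlebody-knot in three disks singles out a spine, and the essential annuli in the exterior are read off from the two resulting tangles. The method requires such a sphere, and it is shown in \cite{OzaWan} that one need not exist. Other approaches include the group-theoretic complete invariant of Bellettini-Paolini-Wang \cite{BelPaoWan} and the algorithm of Baroni \cite{Bar} in genus two.

Here we keep all the spines, but remember only their cycles. A cycle in a spine of $V$ is called a \emph{core} of $V$, and its knot type is a \emph{constituent knot} of $V$. Denote by $\K(V)$ the set of all constituent knots. This invariant is considered in Benedetti-Frigerio \cite{BenFri}; see also Murao \cite{Mur}. It is merely a set of knot types, with no record of multiplicities or of which knots lie in a common spine.

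\subsection*{Main results}
The first main result is that $\K(V)$ is a complete invariant.

\begin{theorem}\label{teo:main}
Two handlebody-knots $V,W$ are equivalent if and only if $\K(V)=\K(W)$.
\end{theorem}

Nothing is assumed about the genus, reducibility, decomposability or hyperbolicity of $V$ and $W$. As far as we know, the result is new for every genus $g\geq 2$.

Theorem \ref{teo:main} follows from our second main result, in which a single sequence of knots is used. We say $V$ \emph{dominates} $W$ if there is a map $S^3\to S^3$ that restricts to an orientation-preserving homeomorphism $V\to W$ and sends the exterior $E(V)$ into $E(W)$.

\begin{theorem}\label{teo:test}
Every handlebody-knot $W$ of genus $g\geq 2$ has constituent knots $K_1,K_2,\dots$ with the following property. Suppose $V$ is a handlebody-knot with $K_n\in\K(V)$ for infinitely many $n$. Then $V$ has genus at least $g$. If its genus is $g$, then
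\begin{enumerate}[label=(\roman*)]
\item\label{itm:irreducible} $V$ dominates $W$ if $E(W)$ is $\partial$-irreducible;
\item\label{itm:reducible} $V$ is equivalent to $W$ if $E(V)$ and $E(W)$ are both $\partial$-reducible.
\end{enumerate}
\end{theorem}

The \emph{test knots} $K_n$ are constructed in Section \ref{sec:test} by twisting a core along meridians. The complement of $K_n$ contains a product region of length $n$, with fiber $\partial W$. If $K_n$ is also a core of $V$, then its exterior is the union of the fixed manifold $E(V)$ and a compression body swept out by copies of $\partial V$. The fixed manifold cannot cover a long product region, so the sweepout has to cross it. In Section \ref{sec:layerings}, this gives the genus inequality and, when the genera agree, a homotopy from $\partial V$ to $\partial W$. The main step, in Section \ref{sec:irreducible}, is to turn the homotopy into a map $E(V)\to E(W)$. The $\partial$-reducible case is treated in Section \ref{sec:reducible}. The argument does not bound the complexity of a knot that distinguishes two given handlebody-knots.

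Several ideas are borrowed. Long product regions are played off against surfaces of bounded area in Lackenby \cite{Lac}, Souto \cite{Sou} and Hass-Thompson-Thurston \cite{HasThoThu}, and Section \ref{sec:layerings} is a simplicial version of the argument in \cite{HasThoThu}. The choice of a distant meridian follows Minsky-Moriah-Schleimer \cite{MinMorSch}. Cutting a straightened $2$-complex where it is thin is in the spirit of Delzant \cite{Del}. Theorem \ref{teo:main} may be compared with Dahmani-Guirardel \cite{DahGui}, where a rigid relatively hyperbolic group is recognized from its Dehn fillings.

\subsection*{Convention}
All $3$-manifolds are oriented. Knots are unoriented and are considered up to ambient isotopy. We write $N(\cdot)$ for a regular neighborhood and $E(\cdot)$ for an exterior in $S^3$. A \emph{curve} in a surface is an essential simple closed curve, and a \emph{meridian} of a handlebody is a curve in its boundary that bounds a disk in it. A disk is \emph{essential} if its boundary is a curve; any other connected proper surface is \emph{essential} if it is incompressible and not $\partial$-parallel. Throughout, $W$ is a fixed handlebody-knot of genus $g\geq 2$, and $\Sigma:=\partial W$.

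\section{Preliminaries}\label{sec:prelim}

\subsection{Cores}
If $K$ is a core of a genus $k$ handlebody $V$, then $C:=\overline{V-N(K)}$ is a compression body, obtained from $\partial N(K)\times I$ by attaching $k-1$ one-handles. In particular, $\pi_1(C)$ is the free product of $\Z^2$ and a free group of rank $k-1$, and $\pi_1(\partial V)\to\pi_1(C)$ is onto. Self-homeomorphisms of $V$, such as twists along disks, carry cores to cores. Every primitive class in $H_1(V)$ is represented by a core.

\subsection{Distance}
Denote by $\dist$ the distance in the curve complex of a closed surface. Given a $3$-manifold $Z$ and a specified component of $\partial Z$, we let $\D(Z)$ be the set of curves in that component that bound disks in $Z$. The distance of a Heegaard surface is the distance between the disk sets of its two sides. We use two known results. The first is due to Kobayashi and Luo; see Hempel \cite{Hem01}.

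\begin{lemma}\label{lm:kobayashi}
Let $\lambda\in\PML(\Sigma)$ be the attracting lamination of a pseudo-Anosov map, and $\D$ a set of curves whose closure does not contain $\lambda$. If curves $m_i$ converge to $\lambda$, then $\dist(m_i,\D)\to\infty$.
\end{lemma}

\begin{theorem}\label{teo:distance_bounds}
Let $S$ be a genus $g$ Heegaard surface of a compact $3$-manifold $M$, with distance greater than $2g$. Then
\begin{enumerate}[label=(\roman*)]
\item\label{itm:scharlemann} $M$ is irreducible and $\partial$-irreducible \cite{CasGor}, and it contains no connected essential surface $Q$ with $\chi(Q)\geq 2-2g$ \cite{Sch};
\item\label{itm:tomova} every genus $g$ Heegaard surface of $M$ is isotopic to $S$ \cite{SchTom}.
\end{enumerate}
\end{theorem}

\subsection{A distant meridian}
Cut $E(W)$ along a maximal family of disjoint, mutually non-parallel incompressible tori, and let $E_1$ be the piece containing $\Sigma$. Then $E_1$ is irreducible and atoroidal, and $\overline{E(W)-E_1}$ is a union of non-trivial knot exteriors.

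\begin{lemma}\label{lm:closure}
Let $Z$ be a compact irreducible $3$-manifold with $\Sigma\subset\partial Z$, and $P_0$ a pants decomposition of $\Sigma$ with no curve in $\D(Z)$. Then no weighted multicurve with support $P_0$ lies in the closure of $\D(Z)$ in $\PML(\Sigma)$.
\end{lemma}
\begin{proof}
It may be assumed that $\D(Z)\neq\emptyset$. A curve disjoint from $P_0$ is parallel to a component of $P_0$, so every essential disk with boundary in $\Sigma$ meets $P_0$. Call a family $\Delta$ of disjoint, mutually non-parallel such disks \emph{complete} if the surface $\Sigma_\Delta$ obtained by compressing $\Sigma$ along $\Delta$ is incompressible in $Z$ cut along $\Delta$. Choose a complete family that minimizes the number of points in $\partial\Delta\cap P_0$ and, subject to this, has as many disks as possible.

Suppose curves in $\D(Z)$ converge to a weighted multicurve with support $P_0$. Then one of them, say $a$, contains a parallel copy of every arc into which $\partial\Delta$ cuts $P_0$. Let $\delta$ be an outermost disk cut off by $\Delta$ from a disk bounded by $a$. The arc $w:=\delta\cap\Sigma$ is essential in $\Sigma$ cut along $\partial\Delta$. Since $a$ is simple, $w$ can be isotoped off all the arcs of $P_0$. Subject to this, let $w$ meet minimally those components of $P_0$ that miss $\partial\Delta$.

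We claim $w\cap P_0=\emptyset$. The loop $\partial\delta$ bounds a disk in $\Sigma_\Delta$. If $w$ meets $P_0$, then an outermost arc of $P_0$ in this disk with endpoints on $w$ forms a bigon with a subarc of $w$. The boundary of the bigon bounds a disk in $Z$, is essential in $\Sigma$ by the minimality, and can be pushed off $P_0$. This is a contradiction.

Now replace the disk of $\Delta$ that meets $\delta$ by the two essential disks obtained by surgering it along $\delta$. The number of intersections with $P_0$ is unchanged, and the new family is complete once parallel disks are discarded. If a disk is discarded, the number of intersections drops; if not, the number of disks grows. Either contradicts the choice of $\Delta$.
\end{proof}

\begin{lemma}\label{lm:meridian}
There are a core $K_0$ and a meridian $m$ of $W$ with the following property. If $C_0:=\overline{W-N(K_0)}$, then $\dist(m,a)\geq 3$ for every curve $a\subset\Sigma$ that is a boundary component of an essential disk or annulus in $E_1$ or in $C_0$.
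\end{lemma}
\begin{proof}
Let $P_0$ be a pants decomposition of $\Sigma$ by non-separating meridians. Each of them links a loop in $W$, and hence is not in $\D(E_1)$. Choose a core $K_0$ having non-zero algebraic intersection number with each disk bounded by a curve of $P_0$. Then no curve of $P_0$ is in $\D(C_0)$ either.

Let $\varphi$ be a pseudo-Anosov map of $\Sigma$ that extends over $W$ \cite{FatLau}, with attracting lamination $\lambda$. Let $T$ be the product of the Dehn twists along $P_0$. As $k\to\infty$, the laminations $T^k\lambda$ converge to a weighted multicurve with support $P_0$. By Lemma \ref{lm:closure}, we can fix $k$ so that $T^k\lambda$ is outside the closure of $\D:=\D(E_1)\cup\D(C_0)$. Given a meridian $m_0$, the meridians $T^k\varphi^i(m_0)$ converge to $T^k\lambda$. By Lemma \ref{lm:kobayashi}, their distance from $\D$, and from any given curve, tends to infinity.

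It remains to consider an essential annulus $A$ in $Z=E_1$ or $C_0$ that meets $\Sigma$. If $\Sigma$ is compressible in $Z$, then either an essential disk can be surgered off $A$, or $A$ $\partial$-compresses to an essential disk. In both cases $A\cap\Sigma$ is disjoint from a curve of $\D$. If $\Sigma$ is incompressible, then $Z=E_1$, and $A$ is isotopic into the characteristic submanifold \cite{Joh}. The latter does not contain all of $\Sigma$, because $E_1\subset S^3$ is not an $I$-bundle over a closed surface. Hence $A\cap\Sigma$ is disjoint from a curve independent of $A$. Thus $m:=T^k\varphi^i(m_0)$ works for large $i$.
\end{proof}

\section{Test knots}\label{sec:test}

\subsection{Blocks}
Extend $m$ to a pants decomposition $P$ of $\Sigma$ by meridians. Let $Q$ be a second such decomposition having no curve in common with $P$, for instance, the image of $P$ under a high power of $\varphi$. Given $r\geq 1$, take a collar $\Sigma\times[0,2r+2]\subset C_0$ of $\Sigma=\Sigma\times\{0\}$, and consider the link
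\[
L_r:=(P\times\{1\})\cup(Q\times\{2\})\cup(P\times\{3\})\cup\dots\cup(P\times\{2r+1\}).
\]
The surfaces $(\Sigma\times\{i\})-L_r$, $1\leq i\leq 2r+1$, consist of thrice-punctured spheres. They cut the interior of $(E_1\cup C_0)-L_r$ into an outer block, $2r$ middle blocks of two alternating types, and an inner block.

Each block is acylindrical relative to its cusps. For the outer and inner blocks this follows from Lemma \ref{lm:meridian}, and for the middle blocks from the choice of $Q$. By Thurston's hyperbolization theorem \cite{Thu}, applied to its double, each block has a finite-volume hyperbolic metric with totally geodesic boundary. Thrice-punctured spheres are rigid, so these metrics glue together. Choose disjoint cusp neighborhoods, each depending only on the adjacent blocks.

\subsection{Filling}
On the cusp torus of a component of $L_r$, let $\mu$ be the meridian and $\ell$ the slope of the level surface. Only finitely many shapes occur as $r$ varies. Hence there is an $N$ such that every slope $\mu+N'\ell$ with $N'\geq N$ is longer than $2\pi$. Fill the cusps of $P\times\{1\}$ along $\mu+N'\ell$, for some $N'\geq N$, and the other cusps of $L_r$ along $\mu+N\ell$. Denote the result by $M^1$. By the Gromov-Thurston $2\pi$-theorem \cite{BleHod}, $M^1$ has a negatively curved metric that is unchanged outside the chosen neighborhoods. We use the same metric on filling tori of the same type.

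These surgeries reglue the levels by powers of Dehn twists along meridians. They therefore turn $W$ into $W$, relative to $\Sigma$, and $K_0$ into a core $K$. Thus $S^3-K$ is the union of $M^1$ and the knot exteriors $\overline{E(W)-E_1}$.

\begin{lemma}\label{lm:injective}
Suppose $E(W)$ is $\partial$-irreducible. Given $r$, if $N'$ is large enough, then $\pi_1(W-K)\to\pi_1(S^3-K)$ is injective.
\end{lemma}
\begin{proof}
Let $M^\circ$ be the manifold in which all cusps of $L_r$ are filled except those of $P\times\{1\}$, which we call the $P$-cusps. It is negatively curved, and hence admits a finite-volume hyperbolic metric. Let $J^\circ\subset M^\circ$ be the side of $\Sigma$ that contains the $P$-cusps. The surface $\Sigma$ is incompressible in $E_1$ by the assumption. It is also incompressible in $J^\circ$: a compressing disk could be surgered off the annuli $P\times[0,1)$, and then a curve of $P$ would be null-homotopic. Thus
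\[
\pi_1(M^\circ)=\pi_1(E_1)*_{\pi_1(\Sigma)}H,\qquad H:=\pi_1(J^\circ).
\]
Since $H$ contains $\Z^2$, it is not a virtual fiber. It is therefore geometrically finite \cite{CalGab}, \cite{Can}, and so relatively quasiconvex \cite{Hru}.

Let $A$ be a conjugate of a $P$-cusp group, and suppose $1\neq x\in A\cap H$. We claim $A$ is the group of a cusp of $J^\circ$, up to conjugation in $H$. In the Bass-Serre tree, $A$ fixes a vertex of the type of $H$. If this is not the vertex of $H$, then $x$ fixes two edges at an intermediate vertex, of the type of $\pi_1(E_1)$. Being parabolic in the outer block, $x$ is conjugate in that vertex group to a power of a curve $p$ of $P$. Hence $E_1$ contains an essential singular annulus with one end a power of $p$. By the enclosing theorem \cite{Joh}, $p$ is isotopic into the characteristic submanifold, and so is disjoint from an essential annulus in its frontier. This contradicts Lemma \ref{lm:meridian} and proves the claim.

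By the claim, filling the $P$-cusps is an $H$-filling in the sense of Agol-Groves-Manning. By \cite[Proposition 4.4]{AgoGroMan}, for every sufficiently large $H$-filling, the induced filling of a relatively quasiconvex subgroup $H$ injects into the filled group. Here this says that $\pi_1(W-K)\to\pi_1(M^1)$ is injective for large $N'$. Finally, the tori along which the knot exteriors are attached to $M^1$ are incompressible.
\end{proof}

\subsection{The product region}
A bi-infinite chain of middle blocks, filled along $\mu+N\ell$, is a negatively curved manifold $\mathcal N\cong\Sigma\times\mathbb R$. It is the infinite cyclic cover of a closed Riemannian mapping torus. Let $t\colon\mathcal N\to\mathbb R$ be the lift of a smooth fibration over the circle, increasing toward the inner side, and put $\Sigma_s:=t^{-1}(s)$.

\begin{theorem}\label{teo:model}
For every $n\geq1$, there are a core $K_n$ of $W$ and a complete metric of non-positive curvature on $M_n:=S^3-K_n$ such that
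\begin{enumerate}[label=(\roman*)]
\item $M_n$ contains an isometric copy of $t^{-1}[0,n]$, whose levels $\Sigma_s$ are isotopic in $M_n$ to $\Sigma$;
\item\label{itm:cusp} the end of $M_n$ is a hyperbolic cusp, and its group is malnormal in $\pi_1(M_n)$;
\item\label{itm:inject} if $E(W)$ is $\partial$-irreducible, then $\pi_1(W-K_n)\to\pi_1(M_n)$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $r$ so large that $t^{-1}[0,n]$ embeds in $M^1$, away from the filling tori of $P\times\{1\}$. Then choose $N'$ by Lemma \ref{lm:injective} if $E(W)$ is $\partial$-irreducible, and put $N'=N$ otherwise. Let $K_n$ be the resulting core.

By Leeb \cite{Lee}, each knot exterior in $\overline{E(W)-E_1}$ has a non-positively curved metric that is a product near the boundary. After it is scaled down, the adjacent cusp of $M^1$ can be deformed to match it, keeping the curvature non-positive \cite{Lee}. This gives the metric on $M_n$. The cusp group of $K_n$ is malnormal in $\pi_1(M^1)$, and none of its non-trivial elements is conjugate into the group of another cusp of $M^1$. Hence it is malnormal in $\pi_1(M_n)$.
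\end{proof}

Henceforth the \emph{test knots} $K_n$ are fixed. The level $\Sigma_s$, $0\leq s\leq n$, cuts $M_n$ into its \emph{outer side} $E_s\cong E(W)$ and its \emph{inner side} $J_s\cong W-K_n$. Note that $M_n$, $E_s$ and $J_s$ are aspherical, and that $H_2(J_s)\cong\Z$ is generated by $\Sigma_s$, as well as by the cusp torus.

\section{Sweeping across the product region}\label{sec:layerings}

\subsection{Good levels}
A map to $M_n$ from a simplicial complex with ordered vertices is \emph{straight} if each simplex is mapped as an iterated geodesic cone. Every map can be straightened by a homotopy that fixes the vertices.

Since $\mathcal N$ is periodic, its curvature is at most some $-\kappa<0$, and $t$ is Lipschitz. Fix $\varepsilon>0$ smaller than the injectivity radius of every $\Sigma_s$. Then any finite union of paths in $\Sigma_s$ of total length less than $\varepsilon$ is contained in a disk. These constants do not depend on $n$.

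\begin{definition}
A level $s\in[0,n]$ is \emph{good} for a finite family of straight triangles if they are transverse to $\Sigma_s$, and meet it in paths of total length less than $\varepsilon$. It is good for a straight map of a complex if it is good for the family of all its triangles.
\end{definition}

\begin{lemma}\label{lm:good}
For every $\tau$ there is an $L$, independent of $n$, such that any interval of length $L$ in $[0,n]$ contains a level that is good for any given $\tau$ straight triangles.
\end{lemma}
\begin{proof}
A straight triangle is a ruled surface with geodesic sides, so its Gaussian curvature is at most the ambient sectional curvature. By the Gauss-Bonnet theorem, its area over $t^{-1}[0,n]$ is at most $\pi/\kappa$. The assertion follows from the coarea formula and Sard's theorem.
\end{proof}

\subsection{Degree}
Let $S$ be a closed oriented surface with a straight map to $M_n$, and $s$ a good level for it. The preimage of $\Sigma_s$ consists of circles, whose images lie in a disk $B\subset\Sigma_s$. Cut $S$ along the circles, and cap off with disks mapped into $B$. The resulting closed surfaces are the \emph{pieces of $S$ at $s$}. A piece is \emph{inner} or \emph{outer} according as it is mapped to $J_s$ or to $E_s$.

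\begin{definition}
The \emph{degree} $d(S,s)\in H_2(J_s)\cong\Z$ is the sum of the classes of the inner pieces. Equivalently, it is the intersection number of $S$ with a proper ray in $J_s$ that starts in $\Sigma_s-B$.
\end{definition}

\begin{lemma}\label{lm:cup}
Let $Y$ be a space containing $\Sigma$, such that the inclusion is a homology equivalence. Then every map to $Y$ from a closed connected oriented surface $R$ of genus less than $g$ represents $0$ in $H_2(Y)$.
\end{lemma}
\begin{proof}
If the map represents $k[\Sigma]$, then pulling back multiplies the cup product pairing on $H^1(Y;\mathbb Q)\cong H^1(\Sigma;\mathbb Q)$ by $k$. The pairing is non-degenerate, so $k\neq0$ implies that $H^1(Y;\mathbb Q)\to H^1(R;\mathbb Q)$ is injective.
\end{proof}

\begin{lemma}\label{lm:degree}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{itm:boundary} If $s$ is good for a straight map of a compact triangulated $3$-manifold $Z$, then $d(\partial Z,s)=0$.
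\item\label{itm:jump} Suppose $S$ is connected, and $d(S,s)\neq d(S,s')$ for two good levels $s,s'$. Then $S$ has genus at least $g$. If its genus is $g$, then there is a subsurface $F_0\subset S$ such that $S-F_0$ consists of disks, $\partial F_0$ is mapped into $\Sigma_s\cup\Sigma_{s'}$, and $F_0$ is mapped between these two levels. Moreover, $F_0$ capped off is mapped to this region by a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{itm:boundary}: Computing all degrees with a single ray, we see that $d(\partial Z,s)$ is the sum of the degrees of the boundaries of the tetrahedra. The pieces of the boundary of a tetrahedron are spheres, and $J_s$ is aspherical.

\ref{itm:jump}: Cut and cap $S$ at both levels. The pieces between the levels have total class $\pm(d(S,s)-d(S,s'))[\Sigma]$, so one of them has a non-zero class. By Lemma \ref{lm:cup}, it has genus at least $g$. If $S$ has genus $g$, then this piece carries all the genus of $S$, so the corresponding subsurface $F_0$ is the complement of some disks. A map of non-zero degree between closed surfaces of genus $g\geq 2$ is a homotopy equivalence.
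\end{proof}

\subsection{Layerings}
Let $V$ be a handlebody-knot, and put $X:=E(V)$ and $F:=\partial V$. Suppose $K_n\in\K(V)$. After an ambient isotopy of $V$, it may be assumed that $K_n$ itself is a core of $V$. Then $E(K_n)=X\cup_F C$, where $C$ is a compression body, and we regard $E(K_n)$ as the complement in $M_n$ of a cusp neighborhood.

A \emph{layering of size $\tau$} is a triangulation of $E(K_n)$, together with a decomposition into subcomplexes
\[
Z_0=X,\qquad Z_1,\dots,Z_{q-1}\cong F\times I,\qquad Z_q\cong C,
\]
stacked in this order, each with at most $\tau$ triangles. Put $S_i:=\partial(Z_0\cup\dots\cup Z_i)$. Thus $S_0,\dots,S_{q-1}$ are parallel copies of $F$, and $S_q=\partial E(K_n)$.

There is always a layering whose size depends only on $V$. Indeed, fix triangulations of $X$ and of a model of $C$. For each element of a finite symmetric generating set of the mapping class group of $F$, fix a triangulation of $F\times I$ that interpolates between the triangulation of $F$ and its image. Then write the gluing map as a product of generators. The number $q$ is not bounded.

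A \emph{straight layering} is a layering with a straight map $E(K_n)\to M_n$ that is homotopic to the inclusion, by a homotopy keeping $S_q$ in the cusp. One is obtained by straightening the inclusion, since horoballs are convex.

\begin{lemma}\label{lm:crossing}
Consider a straight layering of size $\tau$, and an interval $\mathcal I\subset[0,n]$ of length at least the constant $L$ of Lemma \ref{lm:good}. Let $j$ be the least index such that $d(S_j,s')\neq0$ for some level $s'\in\mathcal I$ that is good for $S_j$. Then $j$ exists and $j<q$. Moreover, $d(S_j,s)=0$ for every $s\in\mathcal I$ that is good for $Z_j$. In particular, Lemma \ref{lm:degree}\ref{itm:jump} applies to $S_j$, with two levels in $\mathcal I$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:good}, each $Z_i$ has a good level $s\in\mathcal I$. At any such level, Lemma \ref{lm:degree}\ref{itm:boundary} gives $d(S_i,s)=d(S_{i-1},s)$ if $i>0$, and $d(S_0,s)=0$ if $i=0$. Since $d(S_q,s)=\pm1$ for all $s$, the case $i=q$ shows that $j<q$. The case $i=j$ gives the second assertion.
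\end{proof}

\begin{corollary}\label{cor:genus}
If $V$ has genus less than $g$, then $K_n\notin\K(V)$ for all large $n$.
\end{corollary}
\begin{proof}
The size $\tau$, and hence $L$, depends only on $V$. Apply Lemma \ref{lm:crossing} with $n\geq L$.
\end{proof}

\begin{lemma}\label{lm:high_distance}
Suppose $V$ has genus $g$, and $X$ is $\partial$-reducible. Given $R$, if $n$ is large enough and $K_n$ is a core of $V$, then $\dist(\D(X),\D(C))>R$.
\end{lemma}
\begin{proof}
Suppose $c_0,\dots,c_p$, $p\leq R$, is a path in the curve complex of $F$ with $c_0\in\D(X)$ and $c_p\in\D(C)$. Up to homeomorphism, there are only finitely many essential disks in $X$ and in $C$, and finitely many pairs of disjoint curves in $F$. Also, the stabilizer of a curve in the mapping class group is finitely generated. We can therefore build a layering, of size depending only on $V$, that keeps first $c_0$ vertical, then $c_1$, and so on. More precisely, it contains disjoint vertical annuli $A_k\cong c_k\times I$, $0\leq k\leq p$, as subcomplexes with product triangulations, and every $S_i$, $i<q$, meets some $A_k$ in a copy of $c_k$.

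Every loop in $M_n$ is homotopic to a closed geodesic, to a point, or into the cusp. Homotope the inclusion so that $A_k$ is projected to $c_k$ and then mapped to such a loop $\gamma_k$, and straighten. In the first two cases, every copy of $c_k$ is still mapped onto $\gamma_k$; in the last case, it stays in the cusp. Choose a point $x_k$ on each $\gamma_k$. If $n$ is large in terms of $L$ and $R$, then there is an interval $\mathcal I$ of length $L$ such that $t^{-1}(\mathcal I)$ has distance greater than $\varepsilon$ from every $x_k$.

Let $F_0\subset S_j$ be given by Lemma \ref{lm:crossing}, and let $S_j$ contain $c_k$. Being essential, $c_k$ meets $F_0$, so it is not mapped into the cusp. Each arc of $c_k$ in a disk of $S_j-F_0$ is homotopic, relative to its endpoints, to a path of length less than $\varepsilon$. It is mapped to a geodesic, so its own length is less than $\varepsilon$. Thus $\gamma_k$ lies within $\varepsilon$ of $t^{-1}(\mathcal I)$, contradicting the choice of $\mathcal I$.
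\end{proof}

\section{Boundary-irreducible exteriors}\label{sec:irreducible}

In this section, $E(W)$ is $\partial$-irreducible, $V$ has genus $g$, and $K_n$ is a core of $V$ with $n\geq L$. Write $M:=M_n$, fix a straight layering, and let $j$ be given by Lemma \ref{lm:crossing} for $\mathcal I=[0,n]$. Capping off the subsurface $F_0\subset S_j$ gives a homotopy equivalence $F\to t^{-1}[0,n]\simeq\Sigma$. Let
\[
h\colon F\to\Sigma
\]
be a homeomorphism homotopic to it. Since $M$ is aspherical, $h$ is homotopic in $M$ to the inclusion of $F$.

By Theorem \ref{teo:model}\ref{itm:inject}, we can regard $\Pi:=\pi_1(W-K_n)$ as a subgroup of $\pi_1(M)$. Denote by $\Lambda\subset\Pi$ the cusp group.

\begin{lemma}\label{lm:extension}
The map $h$ extends to an orientation-preserving homeomorphism $V\to W$.
\end{lemma}
\begin{proof}
A loop in $F$ that is trivial in $C$ is trivial in $M$, so its image under $h$ is trivial in $\Pi$. Hence $h$ induces an epimorphism $\pi_1(C)\to\Pi$. The two groups are isomorphic and Hopfian, so it is an isomorphism. By Dehn's lemma, $h$ carries a family of disks cutting $C$ into a thickened torus to such a family in $\overline{W-N(K_n)}$. Thus $h$ extends to a homeomorphism $\bar h\colon C\to\overline{W-N(K_n)}$.

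Since $\pi_1(F)\to\pi_1(C)$ is onto, $\bar h$ is homotopic in $M$ to the inclusion. It therefore acts on $\Lambda$ as conjugation by an element of $\pi_1(M)$. By Theorem \ref{teo:model}\ref{itm:cusp}, that element is in $\Lambda$. So $\bar h$ is isotopic to the identity on $\partial N(K_n)$, and it extends over $N(K_n)$.
\end{proof}

\begin{definition}
Let $s$ be a good level for a straight map $S$ of the surface $F$. We say $S$ is \emph{outside at $s$} if it has an outer piece of genus $g$ at $s$.
\end{definition}

In that case, all the circles mapped to $\Sigma_s$ are inessential in $F$, and the piece of genus $g$ defines a homomorphism
\[
\theta(S)\colon\pi_1(F)\to\pi_1(E_s)=\pi_1(E(W)),
\]
up to conjugation. It does not depend on $s$. Indeed, if $S$ is outside at both $s<s'$, then the genus $g$ subsurface at $s$ is contained in the one at $s'$.

The next lemma is the key point. It says that a copy of $F$ cannot send an essential tube across the product region before it has swept across it.

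\begin{lemma}\label{lm:outside}
Let $S\colon F\to M$ be a straight map homotopic to the inclusion, and $s$ a good level for $S$. If $d(S,s)=0$, then $S$ is outside at $s$.
\end{lemma}
\begin{proof}
Let $\hat M\to M$ be the covering corresponding to $\Pi$. The inner side $J_s$ lifts homeomorphically to some $\hat J\subset\hat M$, and this inclusion is a homotopy equivalence. Let $\hat E$ be the closure of $\hat M-\hat J$. By excision, the inclusion of $\partial\hat J\cong\Sigma$ in $\hat E$ is a homology equivalence.

Since $S$ is homotopic to $h$, it has a lift to $\hat M$ that represents a generator of $H_2(\hat M)\cong\Z$. The pieces of $S$ at $s$ lift along with it, and their classes add up to this generator. Suppose $S$ is not outside at $s$. There are three kinds of pieces.

\textbf{Case 1: outer pieces.} They have genus less than $g$, and they lift to $\hat E$. By Lemma \ref{lm:cup}, their classes in $\hat M$ are zero.

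\textbf{Case 2: inner pieces that do not lift to $\hat J$.} Such a piece lifts to another component of the preimage of $J_s$. Hence the image of its fundamental group lies in $\Pi\cap x\Pi x^{-1}$, for some $x\notin\Pi$. Every subgroup $\Z^2$ of $\Pi$ is conjugate in $\Pi$ into $\Lambda$, and $\Lambda$ is malnormal in $\pi_1(M)$. Therefore $\Pi\cap x\Pi x^{-1}$ contains no $\Z^2$, and it is free by the Kurosh subgroup theorem. So the class of the piece is zero, both in $\hat M$ and in $J_s$.

\textbf{Case 3: inner pieces that lift to $\hat J$.} Their classes in $\hat M$ equal their classes in $J_s$.

Thus the classes of all lifted pieces add up to $d(S,s)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{teo:domination}
The handlebody-knot $V$ dominates $W$.
\end{theorem}
\begin{proof}
For $0\leq i\leq j$, choose a level $s_i$ that is good for $Z_i$. By the definition of $j$ and Lemma \ref{lm:crossing}, every boundary component of $Z_i$ has degree zero at $s_i$. By Lemma \ref{lm:outside}, it is outside at $s_i$.

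The image of the $2$-skeleton of $Z_i$ meets $\Sigma_{s_i}$ within a disk $B$. Redefine the map on the part of the $2$-skeleton that is mapped to $J_{s_i}$, so that this part is mapped into $B$. This is possible because its frontier is already mapped into $B$, and $B$ is contractible. The new map takes values in $E_{s_i}$, so it induces a homomorphism
\[
\Theta_i\colon\pi_1(Z_i)\to\pi_1(E(W)).
\]
The map is unchanged on the outer genus $g$ subsurface of each boundary component $S$ of $Z_i$. Hence $\Theta_i$ restricts to $\theta(S)$ on $\pi_1(S)$.

It follows that $\theta(S_0)$ extends over $\pi_1(X)$. For $1\leq i\leq j$, it also follows that $\theta(S_{i-1})$ and $\theta(S_i)$ are conjugate, since $Z_i$ is a product. Finally, take $s=s_j$ as one of the two levels used to define $F_0\subset S_j$ and $h$. Then $F_0$ is contained in the outer genus $g$ subsurface of $S_j$ at $s_j$, and so $\theta(S_j)$ is induced by $h\colon F\to\Sigma\subset E(W)$.

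Since $E(W)$ is aspherical, $h$ thus extends to a map $X\to E(W)$. Together with Lemma \ref{lm:extension}, this proves the assertion.
\end{proof}

\section{Boundary-reducible exteriors and completeness}\label{sec:reducible}

\begin{theorem}\label{teo:reducible}
Suppose $V$ has genus $g$, and $E(V)$ and $E(W)$ are both $\partial$-reducible. If $n$ is large enough and $K_n\in\K(V)$, then $V$ is equivalent to $W$.
\end{theorem}
\begin{proof}
Write $E(V)$ as the union of a compression body with outer boundary $\partial V$ and a possibly empty or disconnected $\partial$-irreducible manifold $X_V$ with no ball components. Then $\partial V$ is a Heegaard surface of $M_V:=\overline{E(K_n)-X_V}$. Define $X_W$ and $M_W$ likewise. By Lemma \ref{lm:high_distance}, applied to $V$ and to $W$, both Heegaard surfaces have distance greater than $2g$ when $n$ is large.

By Theorem \ref{teo:distance_bounds}\ref{itm:scharlemann}, $M_V$ and $M_W$ are $\partial$-irreducible, so $\partial X_V$ and $\partial X_W$ are incompressible in $E(K_n)$. Both have Euler characteristic at least $2-2g$. No component of $\partial X_V$ is parallel to $\partial E(K_n)$, for otherwise $M_V$ would be a thickened torus, which contains an essential annulus. The same holds for $\partial X_W$.

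Isotope $V$, fixing $N(K_n)$, so that $\partial X_V$ meets $\partial X_W$ minimally. Every component of $\partial X_V\cap M_W$ is incompressible in $M_W$, and hence is $\partial$-parallel by Theorem \ref{teo:distance_bounds}\ref{itm:scharlemann}. By the minimality, it is closed, and so it can be pushed into $X_W$. It may thus be assumed that $\partial X_V\cap M_W=\emptyset$. Since $M_W$ is connected and contains $\partial E(K_n)$, we have $M_W\subset M_V$.

For the same reason, every component of $\partial X_W$ is parallel in $M_V$ to a component of $\partial X_V$. Hence $\overline{M_V-M_W}$ consists of collars, and after a further isotopy $M_V=M_W$. By Theorem \ref{teo:distance_bounds}\ref{itm:tomova}, $\partial V$ is isotopic to $\partial W$ in $E(K_n)$. The isotopy carries $V$ to $W$, these being the sides that contain $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:test}]
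Combine Corollary \ref{cor:genus} with Theorems \ref{teo:domination} and \ref{teo:reducible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The direction $\Rightarrow$ is clear. Suppose $\K(V)=\K(W)$. Applying Theorem \ref{teo:test} to whichever of $V,W$ has the larger genus, we see that the genera agree. A genus one handlebody-knot is a regular neighborhood of its only constituent knot, so it may be assumed that $g\geq 2$. If both exteriors are $\partial$-reducible, then Theorem \ref{teo:test}\ref{itm:reducible} applies.

Otherwise, we may assume that $E(W)$ is $\partial$-irreducible. By Theorem \ref{teo:test}\ref{itm:irreducible}, there is a map $f\colon E(V)\to E(W)$ whose restriction to the boundary extends to an orientation-preserving homeomorphism $V\to W$. An essential loop in $\partial V$ that is trivial in $E(V)$ would be sent to such a loop in $\partial W$. So $E(V)$ is $\partial$-irreducible as well. Exchanging $V$ and $W$, we obtain a map $f'\colon E(W)\to E(V)$ of the same kind.

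Both maps have degree one, and hence are $\pi_1$-surjective. The group $\pi_1(E(V))$ is residually finite \cite{Hem87}, and so Hopfian. Therefore $f'\circ f$ induces an isomorphism of fundamental groups, and so does $f$. By Waldhausen \cite[Theorem 6.1]{Wal}, $f$ is homotopic, relative to the boundary, to a homeomorphism. We obtain an orientation-preserving self-homeomorphism of $S^3$ carrying $V$ to $W$, and it is isotopic to the identity.
\end{proof}

Applying Theorem \ref{teo:main} to a handlebody-knot and its mirror image gives the following.

\begin{corollary}\label{cor:chirality}
A handlebody-knot is chiral if and only if it has a constituent knot whose mirror image is not one of its constituent knots.
\end{corollary}

Likewise, any two members of the families in \cite{Mot} and \cite{LeeLee}, although their exteriors are homeomorphic, are told apart by a classical knot that is a constituent of exactly one of them.

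\end{document}
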